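# The Berezin transform and compactness on Bergman spaces with arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all radial weights $\omega$ for which compactness in the Toeplitz algebra of $A^p_\omega$ is equivalent to the boundary vanishing of the Berezin transform. For $p=2$ they are the weights whose logarithmic moment function is self-concordant. For $p\ne2$ they are the two-sided doubling weights. For any other weight, either some Toeplitz operator is unbounded or the criterion fails for a product of two Toeplitz operators. We also solve the corresponding problem for a single Toeplitz operator, and we identify the Toeplitz algebra of $A^2_\omega$ with the closure of a class of localized operators.

## 1. Introduction and main results

Axler and Zheng [AZ] proved that a finite sum of finite products of Toeplitz operators on the Bergman space is compact exactly when its Berezin transform tends to zero at the boundary. Suárez [Su] extended this to the whole Toeplitz algebra, and standard weights were treated in [MSW]. Isralowitz, Mitkovski and Wick [IMW] obtained the criterion for the closure of the weakly localized operators. Xia [Xia] then showed that on $A^2$ this closure is the Toeplitz algebra. Here we ask for which radial weights the criterion is true.

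A radial weight is a nonnegative $\omega\in L^1(0,1)$ with $\widehat\omega(r)=\int_r^1\omega>0$ for all $r<1$, extended to the unit disk by $\omega(z)=\omega(|z|)$. Its moments are $\omega_x=\int_0^1r^x\omega(r)\,dr$. We write $\omega\in\widehat{\mathcal D}$ if $\widehat\omega(r)\le C\widehat\omega(\frac{1+r}2)$. We write $\omega\in\mathcal D$ if in addition $\widehat\omega(r)\ge C'\widehat\omega(1-\frac{1-r}K)$ for some $K,C'>1$.

Let $A^p_\omega$ be the space of analytic functions in $L^p_\omega=L^p(\omega\,dA)$, where $dA$ is normalized area measure. Let $P$ be the orthogonal projection onto $A^2_\omega$, let $B_z$ be the reproducing kernel, and put $b_z=B_z/\|B_z\|$. All symbols in this paper are in $L^\infty$, and $T_fv=P(fv)$. When every $T_f$ is bounded on $A^p_\omega$, the closed algebra they generate is denoted by $\mathcal T^p_\omega$. The Berezin transform is $\widetilde T(z)=(TB_z)(z)/B_z(z)$. We say that $T$ *obeys the Berezin criterion* if
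$$T\text{ is compact}\iff\lim_{|z|\to1^-}\widetilde T(z)=0 .$$

Duan, Hong, Wang and Wang recently introduced a class $\mathrm{WL}^p_\omega$ of weakly localized operators, recalled for $p=2$ in Section 3.2, and proved the following.

**Theorem A** ([DHWW, Theorems 1 and 9]). *Let $\omega\in\mathcal D$ and $1<p<\infty$. Then $\mathcal T^p_\omega\subset\overline{\mathrm{WL}^p_\omega}$, and every operator in $\overline{\mathrm{WL}^p_\omega}$ obeys the Berezin criterion on $A^p_\omega$.*

Li and Wang [LW1] proved the criterion for a single Toeplitz operator on $A^2_\omega$ when $\omega\in\widehat{\mathcal D}$. Answering a question of Zheng, they also found one weight in $\widehat{\mathcal D}$ for which it fails for a product $T_fT_g$.

The complete answer depends on the convex function
$$\phi(x)=\log(2\omega_{2x+1}),\qquad x\ge0 .$$
We write $\omega\in\mathcal S$ if $\phi$ is self-concordant in the sense of [NN], up to a constant:
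$$|\phi'''(x)|\le C\,\phi''(x)^{3/2},\qquad x\ge0 .$$

**Theorem 1.** *Let $\omega$ be any radial weight and $1<p<\infty$. The following are equivalent:*

1. *every $T_f$ is bounded on $A^p_\omega$, and every $T\in\mathcal T^p_\omega$ obeys the Berezin criterion;*
2. *every $T_f$ is bounded on $A^p_\omega$, and every product $T_fT_g$ obeys the Berezin criterion;*
3. *$\omega\in\mathcal S$ if $p=2$, and $\omega\in\mathcal D$ if $p\ne2$.*

For $p\neq2$ the implication (3)$\Rightarrow$(1) is Theorem A, and our contribution is the converse. For $p=2$ the class $\mathcal S$ is much larger than $\mathcal D$. By Proposition 4 it contains every radial weight $e^{-\psi}$ with $\psi$ subharmonic, with no assumption on smoothness or growth. Examples are $\exp(-(1-r)^{-a})$ and $\exp(-\exp\frac1{1-r})$. Moreover $\mathcal S\cap\widehat{\mathcal D}=\mathcal D$, so the failure found in [LW1] occurs for *every* weight in $\widehat{\mathcal D}\setminus\mathcal D$ and every $p$.

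Our proof localizes operators in the basis $e_n=e^{-\phi(n)/2}z^n$ of $A^2_\omega$. Let $Ue_n=e_{n+1}$, and let a function $h$ on $[0,\infty)$ act on $A^2_\omega$ by $e_n\mapsto h(n)e_n$. Put
$$\ell=(\phi'')^{-1/2},\qquad \xi(x)=\int_0^x\frac{dy}{\ell(y)} .$$
Thus $\omega\in\mathcal S$ means that $\ell$ is Lipschitz. A bounded operator $T$ is *Fourier localized*, written $T\in\mathrm{FL}_\omega$, if for some $R$
$$\langle Te_n,e_k\rangle=0\ \text{ when }|\xi(n)-\xi(k)|>R,\qquad\text{and}\qquad\|[T,U]v\|\le R\,\|\ell^{-1}v\|\ \text{ for all }v .$$

**Theorem 2.** *If $\omega\in\mathcal S$, then $\mathcal T^2_\omega=\overline{\mathrm{FL}_\omega}$. If $\omega\in\mathcal D$, then also $\mathcal T^2_\omega=\overline{\mathrm{WL}^2_\omega}$.*

So Xia's description of the Toeplitz algebra holds for $\mathcal D$ weights, and for $p=2$ Theorem 1 covers all the operators in Theorem A. We do not prove an analogue of Theorem 2 for $p\ne2$.

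A single Toeplitz operator requires less of the weight. Set
$$\Delta(a,b)=\phi(a)+\phi(b)-2\phi\Big(\frac{a+b}2\Big),$$
with $\Delta(a,b)=\infty$ if $a<0$. We write $\omega\in\mathcal S_1$ if for each $\Lambda\ge1$ there are $\eta,C>0$ such that, for $a<b$,
$$\Delta(a,b)\le\Lambda\ \Longrightarrow\ \min\big\{\Delta(a-\eta(b-a),b),\ \Delta(a,b+\eta(b-a))\big\}\le C .$$

**Theorem 3.** *Let $\omega$ be any radial weight and $1<p<\infty$. Every $T_f$ is bounded on $A^p_\omega$ and obeys the Berezin criterion if and only if $\omega\in\mathcal S_1$ for $p=2$, and $\omega\in\widehat{\mathcal D}$ for $p\ne2$.*

The class $\mathcal S_1$ contains $\widehat{\mathcal D}$ and, by Theorems 1 and 3, also $\mathcal S$. It does not contain all radial weights.

Some of our tools have close relatives in the literature. Normal families are used to polarize the Berezin transform in [DHWW, Lemma 13], and our wave packets resemble the polynomial frame of [LW1]. Describing a Toeplitz algebra by continuity under shifts is an idea from the Fock space [Fu].

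Section 2 studies $\phi$ and the Berezin transform. Section 3 proves the criterion for $\omega\in\mathcal S$, and Theorem 2. Section 4 constructs the counterexamples and proves Theorem 1. Section 5 proves Theorem 3. We write $a\lesssim b$ for $a\le Cb$ and $a\asymp b$ for a two-sided bound. The constants may depend on $\omega$ and on parameters that have been fixed.

## 2. Moments and the Berezin transform

### 2.1. The moment function

Write $z=e^{t/2+i\theta}$. Then $\omega\,dA=d\nu(t)\,d\theta/2\pi$, where $\nu$ is a finite measure on $(-\infty,0)$ with $0$ in its support, and $e^{\phi(x)}=\int e^{xt}d\nu$. Put
$$u_x(t)=e^{(xt-\phi(x))/2},\qquad d\mu_x=u_x^2\,d\nu .$$
Then $e_n=u_n(t)e^{in\theta}$ and $B_z=\sum\bar z^ne^{-\phi(n)/2}e_n$. The probability measure $\mu_x$ has mean $\phi'(x)$, variance $\phi''(x)>0$ and third central moment $\phi'''(x)$. As $x\to\infty$ it concentrates at $0$, so $\phi'(x)\uparrow0$ and $u_x\to0$ weakly in $L^2(\nu)$. Also $b_z\to0$ weakly as $|z|\to1$, so compact operators on $A^2_\omega$ have vanishing Berezin transform.

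For $0\le a\le b$,
$$\Delta(a,b)=\int_a^b\min(x-a,b-x)\,\phi''(x)\,dx,\qquad u_au_b=e^{-\Delta(a,b)/2}u^2_{(a+b)/2}. \tag{2.1}$$
Hence $\Delta$, as a function of intervals, is increasing and superadditive. Moreover $\|u_a-u_b\|^2\le\Delta(a,b)$, and $\Delta(a,b)\to\infty$ as $b\to\infty$. We also use
$$D(y,x)=\phi(y)-\phi(x)-\phi'(x)(y-x),$$
which is at least $\Delta$ of the interval between $x$ and $y$.

**Proposition 4.**

1. *$\mathcal S\cap\widehat{\mathcal D}=\mathcal D$, and $\ell(x)\asymp1+x$ for $\omega\in\mathcal D$.*
2. *Every radial weight $e^{-\psi}$ with $\psi$ subharmonic belongs to $\mathcal S$.*
3. *$\widehat{\mathcal D}\subset\mathcal S_1$, and some radial weight lies outside $\mathcal S_1$.*

*Proof.* By [Pe, Lemma 2.1], $\omega\in\widehat{\mathcal D}$ if and only if $\omega_x\lesssim\omega_{2x}$, and then $\omega_x\asymp\widehat\omega(1-1/x)$ for $x\ge1$.

(1) Let $\omega\in\mathcal D$ and $x\ge2$. Since $|t|^ke^{xt}\lesssim x^{-k}e^{xt/2}$, we have $\int|t|^kd\mu_x\lesssim x^{-k}$. So $\phi''\lesssim x^{-2}$ and $|\phi'''|\lesssim x^{-3}$. The sets
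$$\{1-\tfrac1x\le|z|\le1-\tfrac1{Kx}\}\quad\text{and}\quad\{|z|\ge1-\tfrac1{2Kx}\}$$
have $\mu_x$-measure $\gtrsim1$ and are at distance $\gtrsim1/x$. Hence $\phi''\gtrsim x^{-2}$ and $\omega\in\mathcal S$.

Conversely, if $\omega\in\mathcal S$ then $\ell(x)\lesssim1+x$, so $-\phi'(x)=\int_x^\infty\phi''\gtrsim(1+x)^{-1}$. Thus $\omega_{Kx}/\omega_x\to0$ as $K\to\infty$, uniformly in $x\ge1$. For $\omega\in\widehat{\mathcal D}$ this gives $\omega\in\mathcal D$.

(2) The function $\psi(e^{t/2})$ is convex, so each $\mu_x$ is log-concave. A centered log-concave random variable satisfies $|\mathbb EX^3|\le2(\mathbb EX^2)^{3/2}$. This is [BE, Lemma 2], used there for the same purpose.

(3) Since $\phi$ decreases, $\Delta(a,2b-a)\le\Delta(a,b)+2(\phi(b/2)-\phi(b))$. This proves the inclusion.

For the example take $\nu=\sum_{k\ge1}e^{-4^k}\nu_k$, where $\nu_k$ is the uniform probability on $[-2^{-k}-8^{-k},-2^{-k}]$. The second differences of $-2^{-k}x-4^k$ in $k$ are at most $-9$, and on $J_k=[6\cdot8^{k-1},6\cdot8^k]$ the $k$-th term is the largest. Therefore
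$$\phi(x)=\max_k(-2^{-k}x-4^k)+O(1).$$
The maximum is affine on $J_k$, and for $k\ge2$ its slope jumps by at least $2^{-k-1}$ at both ends. So $\Delta(J_k)=O(1)$, while either enlargement by $\eta|J_k|$, $\eta\le1$, has $\Delta+O(1)\gtrsim\eta4^k$. ∎

### 2.2. Wave packets

To an interval $I=[c-N,c+N]\subset[0,\infty)$ we attach
$$s_n=\frac{n-c}N,\qquad\tau=N(t-\phi'(c)),\qquad\Phi(s)=D(c+Ns,c),$$
with $\Phi(s)=\infty$ if $c+Ns<0$. The function $\Phi$ is convex, $\Phi\ge0=\Phi(0)$, and $\Phi(1)+\Phi(-1)=\Delta(I)$. Where $\Phi$ is finite,
$$u_{c+Ns}=u_c\,e^{(s\tau-\Phi(s))/2},\qquad\int e^{s\tau}d\mu_c=e^{\Phi(s)} .\tag{2.2}$$

A sequence $I_j$ is *admissible* if $c_j\to\infty$ and $\Lambda^{-1}\le\Delta(I_j)\le\Lambda$ for some $\Lambda$. Then $N_j\to\infty$, because $\Delta(I)\le N|\phi'(c-N)|$. We often omit the index $j$. For a function $h$ on $\mathbb R$ put
$$v_{j,\theta}(h)=N^{-1/2}\sum_{n\ge0}h(s_n)e^{-in\theta}e_n .$$

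**Lemma 5.** *Let $\omega$ be any radial weight, let $T$ be bounded on $A^2_\omega$ with $\widetilde T(z)\to0$, and let $(I_j)$ be admissible. If $h_j,h_j'$ are uniformly Lipschitz on $\mathbb R$ and vanish outside $[-1,1]$, then*
$$\sup_\theta|\langle Tv_{j,\theta}(h_j),v_{j,\theta}(h_j')\rangle|\to0 .$$

*Proof.* Fix any sequence $\theta=\theta_j$. Let $t^*$ be the average of $\phi'$ over $I_j$, so that $t^*\to0$. Put $\Psi(s)=\phi(c+Ns)-\phi(c)-t^*Ns$. This function is convex, with $\Psi(0)=0$ and $\Psi(\pm1)=\Delta(I_j)/2$. Hence $|\Psi|\le\Lambda$ on $[-1,1]$, and $e^{-\Psi(s)/2}\lesssim e^{-2\kappa|s|}$ with $\kappa=1/(8\Lambda)$.

For complex $|\zeta|<\kappa$ the vectors $k_\zeta=v_{j,\theta}(e^{\zeta s-\Psi/2})$ are uniformly bounded. Each is a multiple of $B_z$ with $\bar z=\exp(t^*/2+\zeta/N-i\theta)$. Convergence of the series forces $|z|<1$, and $|z|\to1$ as $j\to\infty$.

The functions $F_j(\zeta,\eta)=\langle Tk_\zeta,k_{\bar\eta}\rangle$ are therefore holomorphic and uniformly bounded on a bidisk, with $F_j(\zeta,\bar\zeta)\to0$. A holomorphic function that vanishes on $\{\eta=\bar\zeta\}$ is zero, so $F_j\to0$ locally uniformly by Montel's theorem. Differentiating at the origin gives
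$$\langle Tv_{j,\theta}(\pi_1e^{-\Psi/2}),v_{j,\theta}(\pi_2e^{-\Psi/2})\rangle\to0\quad\text{for all polynomials }\pi_1,\pi_2 .\tag{2.3}$$

Polynomials are dense in $\{g:ge^{-\kappa|s|}\in C_0(\mathbb R)\}$ for the norm $\sup|g|e^{-\kappa|s|}$. Indeed, an annihilating measure has an analytic Fourier transform that vanishes to infinite order at $0$.

Since $|\Psi'(s)|\lesssim(1-|s|)^{-1}$ and $|h_j(s)|\lesssim1-|s|$ on $(-1,1)$, the functions $h_je^{\Psi/2}$ are uniformly Lipschitz. So they form a totally bounded subset of this space. Given $\varepsilon>0$, there is a finite set of polynomials such that for each $j$ one of them satisfies $|h_je^{\Psi/2}-\pi_1|\le\varepsilon e^{\kappa|s|}$. Then $\|v_{j,\theta}(h_j)-v_{j,\theta}(\pi_1e^{-\Psi/2})\|\lesssim\varepsilon$. The same holds for $h_j'$, and (2.3) finishes the proof. ∎

For $a\in L^\infty(\mathbb T)$, let $L(a)$ be the operator with $\langle L(a)e_n,e_k\rangle=\hat a(k-n)$. It satisfies $\|L(a)\|\le\|a\|_\infty$.

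## 3. The operator class $\mathrm{FL}_\omega$

### 3.1. Fourier localization and compactness

Throughout this section $\omega\in\mathcal S$. Then $\xi(x)\to\infty$, and $d\log\ell/d\xi=\ell'$ is bounded. For $j\ge0$ put $x_j=\xi^{-1}(j)$, $\ell_j=\ell(x_j)$ and $t_j=\phi'(x_j)$. For each fixed $R$ we have $\ell\asymp\ell_j$ where $|\xi-j|\le R$, and so
$$x_{j+1}-x_j\asymp\ell_j,\qquad t_{j+1}-t_j\asymp\ell_j^{-1},\qquad\Delta(x_j,x_{j+1})\asymp1 .\tag{3.1}$$
In particular $\ell_j\to\infty$.

Let $Q_j$ be the projection onto the span of the $e_n$ with $j\le\xi(n)<j+1$. Let $\chi_j=(1-|\xi-j|)_+$. Then $\sum\chi_j=1$ and $\|[\chi_j,U]\|\lesssim\ell_j^{-1}$. An operator $T\in\mathrm{FL}_\omega$ satisfies $\|\ell^{-1}Tv\|\lesssim\|\ell^{-1}v\|$, so $\mathrm{FL}_\omega$ is an algebra.

Let $\Omega_0=\{t<t_1\}$ and $\Omega_k=\{t_k\le t<t_{k+1}\}$ for $k\ge1$, also viewed as subsets of the disk. For $y\ge x$, Markov's inequality gives
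$$\mu_x(t\ge\phi'(y))\le\int e^{(y-x)(t-\phi'(y))}d\mu_x=e^{-D(x,y)} .$$
The same bound holds for $\mu_x(t\le\phi'(y))$ when $y\le x$. By (3.1) and superadditivity of $\Delta$, there is $\kappa>0$ with
$$\mu_x(\Omega_k)\lesssim e^{-2\kappa|\xi(x)-k|},\qquad\|1_{\Omega_k}Q_j\|\lesssim e^{-\kappa|j-k|} .\tag{3.2}$$

**Lemma 6.** *Let $\varrho=\sum_k\ell_k^{-1}1_{\Omega_k}$. Let $\mathcal K$ be a bounded operator on $L^2_\omega$ such that, for some $R$,*
$$1_{\Omega_k}\mathcal K1_{\Omega_l}=0\ \text{ for }|k-l|>R,\qquad\|[\mathcal K,e^{i\theta}]v\|\le R\|\varrho v\| .$$
*Then $T=P\mathcal K|_{A^2_\omega}$ lies in $\overline{\mathrm{FL}_\omega}$. In particular $\mathcal T^2_\omega\subset\overline{\mathrm{FL}_\omega}$.*

*Proof.* By (3.2), $\|Q_kTQ_j\|\lesssim e^{-\kappa|j-k|/2}$. So $T$ is the norm convergent sum over $r\in\mathbb Z$ of the operators $\sum_j\chi_{j+r}T\chi_j$. For fixed $r$ the terms have bounded overlap, so it suffices to prove $\|\chi_{j+r}[T,U]\chi_j\|\lesssim\ell_j^{-1}$.

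Let $v$ and $v'$ be unit vectors in the ranges of $\chi_j$ and $\chi_{j+r}$. Since $\|u_{n+1}-u_n\|^2\le\Delta(n,n+1)\lesssim\ell(n)^{-2}$,
$$\|Uv-e^{i\theta}v\|+\|U^*v'-e^{-i\theta}v'\|\lesssim\ell_j^{-1} .$$
Hence $\langle[T,U]v,v'\rangle=\langle[\mathcal K,e^{i\theta}]v,v'\rangle+O(\ell_j^{-1})$.

By (3.1), $\varrho\lesssim\ell_j^{-1}+|t-t_j|$. For $|\xi(n)-j|<1$,
$$\int|t-t_j|^2d\mu_n=\phi''(n)+(\phi'(n)-t_j)^2\lesssim\ell_j^{-2} .$$
Thus $\|\varrho v\|\lesssim\ell_j^{-1}$, as required. For the last assertion take $\mathcal K$ to be multiplication by $f$. ∎

**Lemma 7.** *Let $W$ be a set of $M$ consecutive positive integers, let $X=1_WX1_W$, and let $1\le K<M$. Define*
$$a_m(\theta)=\frac1M\sum_{n,k}\langle Xe_n,e_k\rangle e^{i(k-n)\theta}e^{-2\pi imn/M},$$
$$\sigma_K(X)=\sum_{|m|<K}\Big(1-\frac{|m|}K\Big)1_WL(a_m)\,e^{2\pi imn/M}1_W,$$
*where the last exponential acts as a function of $n$. Then $\|a_m\|_\infty\le\|X\|$, $\|\sigma_K(X)\|\le\|X\|$, and*
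$$\|X-\sigma_K(X)\|\le MK^{-1/2}\|[X,U]\| .$$

*Proof.* The value $a_m(\theta)$ is a matrix coefficient of $X$ between unit vectors, which gives the first bound.

Regard $X$ as an operator on $\ell^2(\mathbb Z)$ and $U$ as the bilateral shift. Put $Y=\sum_{r\in\mathbb Z}U^{rM}XU^{-rM}$. Then $\|Y\|=\|X\|$ and $1_WY1_W=X$. Separating even and odd $r$ gives $\|[Y,U]\|\le2\|[X,U]\|$.

The Fejér weights $w_k=M^{-1}\sum_{|m|<K}(1-|m|/K)e^{2\pi imk/M}$, $-M/2<k\le M/2$, are nonnegative and sum to $1$. Comparing matrix entries shows that
$$\sigma_K(X)=\sum_kw_k\,1_WU^kYU^{-k}1_W .$$
Finally $\sum w_k(1-\cos(2\pi k/M))=1/K$, so $\sum w_kk^2\le M^2/(8K)$. Now use $\|U^kYU^{-k}-Y\|\le|k|\,\|[Y,U]\|$ and the Cauchy–Schwarz inequality. ∎

Fix $r\in\mathbb Z$ and put $R=|r|+3$. For $j>R$ the intervals $I_j=[x_{j-R},x_{j+R}]$ are admissible. We apply Lemma 7 to $X_j=\chi_{j+r}T\chi_j$ and $W=I_j\cap\mathbb Z$, so that $M\asymp N_j\asymp\ell_j$. If $T\in\mathrm{FL}_\omega$, then $\|[X_j,U]\|\lesssim\ell_j^{-1}$. Since $\sigma_K$ is a contraction, it follows that
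$$\lim_{K\to\infty}\limsup_{j\to\infty}\|X_j-\sigma_K(X_j)\|=0\qquad\text{for every }T\in\overline{\mathrm{FL}_\omega}.\tag{3.3}$$

**Theorem 8.** *If $\omega\in\mathcal S$, every $T\in\overline{\mathrm{FL}_\omega}$ obeys the Berezin criterion on $A^2_\omega$.*

*Proof.* Suppose $\widetilde T(z)\to0$. The symbol $a_m$ associated with $X_j$ is
$$a_m(\theta)=\frac{N_j}M\langle Tv_{j,\theta}(h_j),v_{j,\theta}(h_j')\rangle,$$
where $h_j$ and $h_j'$ are $\chi_j(x)e^{-2\pi imx/M}$ and $\chi_{j+r}(x)$ written in the variable $s=(x-c_j)/N_j$. By Lemma 5, $\|\sigma_K(X_j)\|\to0$ for each $K$. By (3.3), $\|X_j\|\to0$.

Since $Q_j=(\chi_j+\chi_{j+1})Q_j$, we get $\|Q_{j+r}TQ_j\|\to0$ for every $r$. So the operators
$$\sum_{|r|<K}\Big(1-\frac{|r|}K\Big)\sum_jQ_{j+r}TQ_j$$
are compact. They are the Fejér means of $T$ under conjugation by the unitaries $\sum_je^{ij\vartheta}Q_j$, and hence depend contractively on $T$. They converge to $T$ in norm for $T\in\mathrm{FL}_\omega$, and therefore for $T$ in the closure. Thus $T$ is compact. ∎

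### 3.2. Fourier localization and the Toeplitz algebra

The $C^*$-algebra $\mathcal T^2_\omega$ contains $U=T_z(T_{\bar z}T_z)^{-1/2}$, and hence all compact operators. We may therefore ignore finitely many indices $j$ below. Call $(h_j)$ a *bump sequence* if the $h_j$ are uniformly Lipschitz in $\xi$ and, for some $R$, vanish where $|\xi-j|>R$.

**Lemma 9.** *If $(h_j)$, $(h_j')$ are bump sequences and $\sup\|a_j\|_\infty<\infty$, then $\sum_jh_jL(a_j)h_j'\in\mathcal T^2_\omega$.*

*Proof.* For a sequence of operators $X=(X_j)$ put
$$\|X\|_*=\sup_{j,k,l}e^{\kappa|k-j|+\kappa|l-j|}\|Q_kX_jQ_l\| .$$
Schur's test gives $\|\sum X_j\|\lesssim\|X\|_*$. Let $\mathcal M$ consist of the sequences with $\|X\|_*<\infty$ such that $\sum\epsilon_jX_j\in\mathcal T^2_\omega$ for every bounded scalar sequence $(\epsilon_j)$. This space is closed in $\|\cdot\|_*$.

It is also an algebra under termwise products. Indeed $\|XY\|_*\lesssim\|X\|_*\|Y\|_*$, and $\|\sum_j\epsilon_jX_jY_{j+d}\|\lesssim(1+|d|)e^{-\kappa|d|}$. Consequently
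$$\sum_j\epsilon_jX_jY_j=\lim_{M\to\infty}\sum_{a=1}^M\Big(\sum_{j\equiv a\ (M)}\epsilon_jX_j\Big)\Big(\sum_{j\equiv a\ (M)}Y_j\Big)$$
in norm. By (3.2), $\mathcal M$ contains $(T_{f_j})$ whenever the $f_j$ are uniformly bounded and vanish outside $\bigcup_{|k-j|\le R}\Omega_k$.

*Step 1: bump sequences belong to $\mathcal M$.* Under $\mu_{x_j}$ the variable $\tau_j=\ell_j(t-t_j)$ has mean $0$ and variance $1$. It has a uniformly bounded exponential moment, because $D(x_{j\pm1},x_j)\lesssim1$. Hence there is $\varepsilon_0>0$ with $\mu_{x_j}(\pm\tau_j\ge\varepsilon_0)\ge2\varepsilon_0$. By (3.2) there are $R_0$ and sets
$$G_j^\pm\subset\{\pm\tau_j\ge\varepsilon_0\}\cap\bigcup_{|k-j|\le R_0}\Omega_k,\qquad\mu_{x_j}(G_j^\pm)\ge\varepsilon_0 .$$
On these sets $|\tau_j|\lesssim1$.

The Toeplitz operator with symbol $1_{G_j^\pm}$ is the diagonal operator $\lambda_j^\pm(x)=\mu_x(G_j^\pm)$. On the support of $h_j$ both $\lambda_j^\pm$ are at least some fixed $\varepsilon_1>0$. Also
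$$\ell_j\frac d{dx}\log\frac{\lambda_j^+}{\lambda_j^-}\ge2\varepsilon_0,$$
since the left side is the difference of the conditional means of $\tau_j$ on $G_j^+$ and on $G_j^-$. So $h_j=H_j(\log(\lambda_j^+/\lambda_j^-))$ with $H_j$ uniformly bounded and uniformly Lipschitz on $\mathbb R$.

Choose a Lipschitz function $\rho$ that vanishes near $0$ and equals $1$ on $[\varepsilon_1,1]$. Put $F_j(u,v)=\rho(u)\rho(v)u^{-1}H_j(\log(u/v))$. Then $h_j=\lambda_j^+F_j(\lambda_j^+,\lambda_j^-)$, and the $F_j$ are uniformly bounded and uniformly Lipschitz on $[0,1]^2$.

Approximate each $F_j$ within $\varepsilon$ by its Bernstein polynomial of a degree independent of $j$. This produces an element of $\mathcal M$. The error is at most $\varepsilon\lambda_j^+\lesssim\varepsilon e^{-2\kappa|\xi-j|}$, so its $\|\cdot\|_*$-norm is $O(\varepsilon)$.

*Step 2.* Given $\varepsilon>0$, choose $G_j\subset G_j^+$ of diameter at most $\varepsilon/\ell_j$ with $\mu_{x_j}(G_j)\gtrsim\varepsilon$, and fix $t_j^*\in G_j$. Put
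$$f_j=\frac{1_{G_j}(t)a_j(\theta)}{\mu_{x_j}(G_j)},\qquad w_{j,t}(x)=\frac{u_x(t)}{u_{x_j}(t)} .$$
Then $T_{f_j}$ is the $\mu_{x_j}$-average of $w_{j,t}L(a_j)w_{j,t}$ over $t\in G_j$.

The functions $g_j=h_j/w_{j,t_j^*}$ and $g_j'=h_j'/w_{j,t_j^*}$ form bump sequences. On their supports $w_{j,t}/w_{j,t_j^*}=1+O(\varepsilon)$ for $t\in G_j$. So $(g_jT_{f_j}g_j')\in\mathcal M$ is within $O(\varepsilon)$ of $(h_jL(a_j)h_j')$ in $\|\cdot\|_*$. ∎

We now recall $\mathrm{WL}^2_\omega$ for $\omega\in\mathcal D$. Let $\beta$ be the Bergman metric. Because $\|B_z\|^{-2}\asymp\widehat\omega(|z|)(1-|z|)$, the definition in [DHWW] can be stated as follows. For some $\delta>0$ in a range depending on $\omega$, and with $h(z)=\|B_z\|^{\delta/2}$, both $T$ and $T^*$ satisfy
$$\int_{\beta(z,\zeta)\ge r}|\langle TB_z,B_\zeta\rangle|\,h(\zeta)\,\omega(\zeta)\,dA(\zeta)\le C(r)h(z),\tag{3.4}$$
where $C(0)<\infty$ and $C(r)\to0$ as $r\to\infty$.

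**Proof of Theorem 2.** Lemma 6 gives $\mathcal T^2_\omega\subset\overline{\mathrm{FL}_\omega}$. Conversely, $T\in\mathrm{FL}_\omega$ is a finite sum over $r$ of operators $\sum_jX_j$, with $X_j$ as in (3.3). Take a bump sequence $0\le\rho_j\le1$, supported in $I_j$, with $X_j=\rho_jX_j\rho_j$. By Lemma 9, $\sum_{j\ge j_0}\rho_j\sigma_K(X_j)\rho_j\in\mathcal T^2_\omega$ for large $j_0$. By (3.3) and bounded overlap, these operators approximate $\sum X_j$ modulo finite rank operators. Hence $T\in\mathcal T^2_\omega$.

Now let $\omega\in\mathcal D$ and $T\in\mathrm{WL}^2_\omega$. Let $\mathcal K_r$ be the integral operator on $L^2_\omega$ with kernel $\langle TB_z,B_\zeta\rangle1_{\beta(z,\zeta)<r}$. By (3.4) and Schur's test, the modulus of this kernel defines a bounded operator, and $P\mathcal K_r|_{A^2_\omega}\to T$ in norm.

By Proposition 4(1), $\ell_k$ grows geometrically and $1-|z|\asymp\ell_k^{-1}$ on $\Omega_k$. So if $\beta(z,\zeta)<r$, then $z$ and $\zeta$ lie in annuli whose indices differ by a bounded amount, and $|e^{i\arg z}-e^{i\arg\zeta}|\lesssim\varrho(z)$. Thus Lemma 6 applies to $\mathcal K_r$, and $T\in\overline{\mathrm{FL}_\omega}=\mathcal T^2_\omega$. The reverse inclusion is part of Theorem A. ∎

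## 4. Necessity of the conditions on the weight

### 4.1. Sharp edges and counterexamples

**Lemma 10.** (a) *If $\omega\notin\mathcal S$, there are an admissible sequence and a sign $\sigma$ such that $\Phi_j(\sigma s)\to\infty$ for every $s>1$.*

(b) *If $\omega\notin\mathcal S_1$, there is an admissible sequence such that $\Phi_j(s)\to\infty$ whenever $|s|>1$.*

*Proof.* (a) Choose $c_j\to\infty$ along which $|\phi'''|/(\phi'')^{3/2}\to\infty$. Since $\Delta(0,2c_j)\to\infty$, we can choose $N_j<c_j$ with $\Delta(I_j)=1$.

Suppose that for some $s>1$ both $\Phi_j(\pm s)$ are bounded along a subsequence. Then $\int e^{s|\tau|}d\mu_{c_j}$ is bounded by (2.2), and so is the third moment of $\tau$. One of $\Phi_j(\pm1)$ is at least $1/2$, so
$$e^{1/2}-1\le\int\tau^2e^{|\tau|}d\mu_{c_j}.$$
By Hölder's inequality the variance of $\tau$ is bounded below. This contradicts the choice of $c_j$.

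Hence $\max\Phi_j(\pm s)\to\infty$ for each $s>1$. Since $\Phi_j$ is monotone on each half-line, a diagonal subsequence has the required property for one sign.

(b) There are $\Lambda\ge1$ and intervals $I_j$ with $\Delta(I_j)\le\Lambda$, such that both enlargements with $\eta=1/j$ have $\Delta\ge j$. This forces $c_j\to\infty$. The right enlargement has
$$\Delta=\Phi_j(-1)+\Phi_j(1+2/j)-2\Phi_j(1/j),$$
so $\Phi_j(1+2/j)\to\infty$. The left side is similar. Dilating $I_j$ about its center until $\Delta(I_j)=\Lambda$ only increases $\Phi_j$, and makes the sequence admissible. ∎

**Lemma 11.** *If $\omega\notin\mathcal S$, there is $\varepsilon_0>0$ with the following property. For every $\varepsilon>0$ there are $f,g$, bounded by $1$ and compactly supported in $\{1-\varepsilon<|z|<1\}$, such that*
$$\|T_fT_g\|\ge\varepsilon_0,\qquad\sup_z|\widetilde{T_fT_g}(z)|\le\varepsilon .$$
*If $\omega\notin\mathcal S_1$, the same holds for a single operator $T_f$.*

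*Proof.* Take the sequence of Lemma 10, with $\sigma=1$ in case (b). If $\sigma=-1$, replace $s_n,\tau,\Phi(s)$ by $-s_n,-\tau,\Phi(-s)$. We have $\Phi\le\Lambda$ on $[-1,1]$. By (2.2) there are $H=H(\Lambda)$ and compact sets $G\subset(-\infty,0)$ with $|\tau|\le H$ on $G$ and $\mu_c(G)\ge1/2$. As $j\to\infty$ the corresponding subsets of the disk approach the boundary. Put
$$E(s)=\int_Ge^{s\tau}d\mu_c,\qquad\gamma(s,y)=e^{-(\Phi(s)+\Phi(y))/2}E\Big(\frac{s+y}2\Big).$$
By (2.2), the Toeplitz operator with symbol $1_G(t)e^{i\sigma k\theta}$ sends $e_n$ to $\gamma(s_n,s_n+k/N)e_{n+\sigma k}$. The coefficient is zero if $n+\sigma k<0$. We have $|E'|\le HE$ and
$$0\le\gamma(s,y)^2\le\gamma(s,s)\gamma(y,y),\qquad\gamma(s,s)\le1,\qquad\gamma\ge\tfrac12e^{-\Lambda-H}\ \text{ on }[-1,1]^2 .\tag{4.1}$$

We need three further estimates. First, for $y>0$ we have $\gamma(y,y)\le e^{Hy-\Phi(y)}$, and $\Phi(y)/y$ increases. So for each $\eta>0$,
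$$\sup\{\gamma(s,y):s\in\mathbb R,\ y\ge1+\eta\}\to0\qquad(j\to\infty).\tag{4.2}$$
In case (b) the same holds for $y\le-1-\eta$.

Second, for $0<\eta<1$,
$$|\partial_y\gamma(s,y)|\lesssim1/\eta\qquad\text{if }s+\tfrac12\le y\le1-\eta .\tag{4.3}$$
To see this, assume $\Phi(s)<\infty$, since otherwise $\gamma(s,\cdot)=0$. Then $|\partial_y\gamma|\le\frac12(|\Phi'(y)|+H)\gamma$, and $\Phi'(y)\le\Lambda/\eta$ by convexity. If $\Phi'(y)<-H$, then $\log\gamma(x,x)$ has derivative at least $|\Phi'(y)|-H$ on $[s,y]$. So $\gamma(s,y)\le e^{-(|\Phi'(y)|-H)/4}$ by (4.1), and (4.3) follows.

Third, let $q(n)=|\langle b_z,e_n\rangle|^2$. These numbers sum to $1$, and
$$q(n-k)q(n+k)=e^{-\Delta(n-k,n+k)}q(n)^2 .$$
If $|s_n|\le1/2$ and $1\le k\le N/2$, this gives $q(n-k)+q(n+k)\ge2e^{-\Lambda/2}q(n)$. Summing over $k$, we obtain, uniformly in $z$,
$$q(n)\lesssim1/N\qquad\text{for }|s_n|\le1/2 .\tag{4.4}$$

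*Case (a).* Let $\alpha^\pm(\theta)=\max(\pm\cos\theta,0)$. Their Fourier coefficients $\alpha^\pm_m$ are real, even in $m$ and absolutely summable, with $\alpha_0^\pm=1/\pi$. Since $\alpha^+\alpha^-=0$,
$$\sum_m\alpha^+_m\alpha^-_{l-m}=0\ \text{ for all }l,\qquad\text{and hence}\qquad\sum_{m\le0}\alpha^+_m\alpha^-_{-m}=\frac1{2\pi^2}.\tag{4.5}$$
For small $\delta>0$ put $K=\lfloor\delta N\rfloor$, $M=\lfloor N\rfloor$, and
$$g=1_G(t)\,\alpha^+(K\theta)e^{i\sigma M\theta},\qquad f=1_G(t)\,\alpha^-(K\theta)e^{-i\sigma M\theta}.$$
With $y_m=s_n+(M+mK)/N$ and $\Gamma_{m,l}(n)=\gamma(s_n,y_m)\,\gamma(s_n+lK/N,y_m)$, we have
$$T_fT_ge_n=\sum_{l,m}\alpha^+_m\alpha^-_{l-m}\,\Gamma_{m,l}(n)\,e_{n+\sigma lK}.$$
By (4.5) we may replace $\Gamma_{m,l}$ by $\Gamma_{m,l}-\Gamma_{0,l}$ here. Therefore $\sup|\widetilde{T_fT_g}|\le\sum_{l,m}|\alpha^+_m\alpha^-_{l-m}|\,\Sigma_{m,l}$, where
$$\Sigma_{m,l}=\sup_z\sum_n\sqrt{q(n)q(n+\sigma lK)}\;|\Gamma_{m,l}(n)-\Gamma_{0,l}(n)|\le1 .$$

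Fix $m,l$ and $\eta<1/2$. Let $(|m|+|l|)\delta<\eta/4$, and let $j$ be large. We split the sum over $n$ into three parts.

- The terms with $|s_n|<\eta$ contribute $O(\sqrt\eta)$, by (4.4) and Cauchy–Schwarz.
- If $s_n\ge\eta$, then $y_0,y_m\ge1+\eta/2$. These terms contribute $o(1)$ as $j\to\infty$, by (4.2).
- If $s_n\le-\eta$, then $y_0,y_m\le1-\eta/2$. These terms contribute $O(|m|\delta/\eta)$, by (4.3).

So $\lim_{\delta\to0}\limsup_j\Sigma_{m,l}=0$. By dominated convergence,
$$\lim_{\delta\to0}\limsup_{j\to\infty}\sup_z|\widetilde{T_fT_g}(z)|=0 .$$

For the lower bound, pass to a subsequence along which $\Phi_j$ and $E_j$ converge locally uniformly on $(-1,1)$. The limit of $\Phi_j$ is bounded and is increasing on $[0,1)$. Hence the limit of $\gamma_j$ tends to some $\gamma_*$ as $(s,y)\to(0,1^-)$, and $\gamma_*>0$ by (4.1).

Choose $n=n_j$ with $s_n\to-\delta/2$, so that $y_m\to1+(m-\frac12)\delta$. Consider
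$$\langle T_fT_ge_n,e_n\rangle=\sum_m\alpha^+_m\alpha^-_{-m}\,\gamma(s_n,y_m)^2,$$
and let first $j\to\infty$ and then $\delta\to0$. The factor $\gamma(s_n,y_m)$ tends to $0$ for $m\ge1$ by (4.2), and to $\gamma_*$ for $m\le0$. By (4.5),
$$\lim_{\delta\to0}\limsup_{j\to\infty}\Big|\langle T_fT_ge_n,e_n\rangle-\frac{\gamma_*^2}{2\pi^2}\Big|=0 .$$
It remains to take $\delta$ small and then $j$ large.

*Case (b).* Let $M=2\lfloor(1-\delta)N\rfloor$ and $f=1_G(t)e^{iM\theta}$. Then $T_fe_n=\gamma(s_n,s_n+M/N)e_{n+M}$. Taking $s_n$ near $-1+\delta$ in (4.1) gives $\|T_f\|\ge\frac12e^{-\Lambda-H}$.

By (4.2), the coefficients tend to zero uniformly outside $-1-\delta\le s_n\le-1+3\delta$. For the remaining $O(\delta N)$ indices, (4.4) gives
$$\sqrt{q(n)q(n+M)}\le q(n+M/2)\lesssim1/N .$$
So $\sup|\widetilde{T_f}|\lesssim\delta+o(1)$. ∎

**Proposition 12.** *If $\omega\notin\mathcal S$, some product $T_fT_g$ is noncompact on $A^2_\omega$ and has vanishing Berezin transform. If $\omega\notin\mathcal S_1$, the same is true of some $T_f$.*

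*Proof.* A compactly supported symbol gives a compact Toeplitz operator. If $X$ is compact, $|h|\le1$ and $h=0$ on $\{|z|\le r\}$, then
$$\|T_hX\|+\|XT_h\|\le\|1_{\{|z|>r\}}X\|+\|1_{\{|z|>r\}}X^*\|,$$
and the right side tends to $0$ as $r\to1$.

We can therefore choose $f_k,g_k$ inductively from Lemma 11, with $\varepsilon\le2^{-k}$ and with supports in disjoint annuli, so that
$$\|T_hT_{h'}\|\le2^{-k-l}\quad\text{for }k\ne l,\quad h\in\{f_k,\bar f_k,g_k,\bar g_k\},\quad h'\in\{f_l,\bar f_l,g_l,\bar g_l\}.$$
Put $f=\sum f_k$, $g=\sum g_k$ and $X_k=T_{f_k}T_{g_k}$. Then $T_fT_g$ differs by a compact operator from the strongly convergent sum $X=\sum X_k$.

The series $\widetilde X=\sum\widetilde X_k$ converges uniformly, and each term vanishes at the boundary. So $\widetilde X$ does too. On the other hand $X_k^*\to0$ strongly, while
$$\|X_k^*X\|\ge\|X_k\|^2-2^{-k}\ge\varepsilon_0^2-2^{-k}.$$
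Hence $X$ is not compact. For the second assertion use $X_k=T_{f_k}$. ∎

### 4.2. The case $p\ne2$

**Lemma 13.** *Let $p\in(1,\infty)\setminus\{2\}$. Every $T_f$ is bounded on $A^p_\omega$ if and only if $\omega\in\widehat{\mathcal D}$. In that case a finite product of Toeplitz operators is compact on $A^p_\omega$ if and only if it is compact on $A^2_\omega$.*

*Proof.* If $\omega\in\widehat{\mathcal D}$, then $P$ is bounded on $L^q_\omega$ for all $1<q<\infty$ by [PR, Theorem 7]. Krasnosel'skii's theorem [Kr] says that an operator compact on $L^{q_0}$ and bounded on $L^{q_1}$ is compact on $L^q$ for $q$ strictly between $q_0$ and $q_1$. Applying it to $TP$, where $T$ is the product, gives the last assertion.

Conversely, suppose every $T_f$ is bounded on $A^p_\omega$. By the closed graph theorem, $\|T_f\|\lesssim\|f\|_\infty$. For $f=e^{i(k-n)\theta}$ we have $T_fz^n=e^{\phi((n+k)/2)-\phi(k)}z^k$, so
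$$\phi\Big(\frac{n+k}2\Big)-\phi(k)+\frac1p\phi\Big(\frac{pk}2\Big)-\frac1p\phi\Big(\frac{pn}2\Big)\le C .$$
Since $\phi'$ is bounded, this extends to real $n,k\ge0$. Taking $n=k/(p-1)$ and writing $p'=p/(p-1)$, we get
$$\tfrac1pD(pk/2,k)+\tfrac1{p'}D(p'k/2,k)\le C .$$
This is the moment condition of Dostanić [Do], which was shown in [LW2] to imply $\omega\in\widehat{\mathcal D}$. We include a short argument.

Put $q=\max(p,p')/2>1$ and $q_1=(1+q)/2$. Then
$$(q-q_1)k\,\big(\phi'(q_1k)-\phi'(k)\big)\le D(qk,k)\lesssim1 .$$
Summing over the points $q_1^mk$, $m\ge0$, gives $-\phi'(k)\lesssim1/k$. Hence $\omega_x\lesssim\omega_{2x}$. ∎

**Proof of Theorem 1.** The implication (1)$\Rightarrow$(2) is trivial. For $p=2$, (3)$\Rightarrow$(1) follows from Lemma 6 and Theorem 8, and (2)$\Rightarrow$(3) follows from Proposition 12.

Let $p\ne2$. Then (3)$\Rightarrow$(1) is Theorem A. If (2) holds, Lemma 13 shows that $\omega\in\widehat{\mathcal D}$ and that (2) also holds on $A^2_\omega$. So $\omega\in\mathcal S\cap\widehat{\mathcal D}=\mathcal D$. ∎

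## 5. A single Toeplitz operator

For a symbol $f$, let $\hat f(t,k)$ be its $k$-th Fourier coefficient in $\theta$, and put $F_x(\theta)=\int f(t,\theta)\,d\mu_x(t)$.

**Lemma 14.** *Suppose $\widetilde{T_f}(z)\to0$. Let $(I_j)$ be admissible, $\psi\in C_c^\infty(-2,2)$ and $s_0<1$. Then*
$$\sup_{\theta,\ |s|\le s_0}\Big|\sum_k\psi(k/N_j)\hat F_{c_j+N_js}(k)e^{ik\theta}\Big|\to0 .$$

*Proof.* Fix a sequence $\theta_j$ and a parity $\iota\in\{0,1\}$, and define
$$H_j(s)=\sum_{k\equiv\iota\ (2)}\psi(k/N)e^{ik\theta_j}\int\hat f(t,k)e^{s\tau}d\mu_c(t).$$
The trigonometric polynomials $\sum_{k\equiv\iota}\psi(k/N)e^{ik\theta}$ are bounded in $L^1(\mathbb T)$. So the $H_j$ are holomorphic and uniformly bounded in the strip $|\operatorname{Re}s|<1$. For real $s$ the integral equals $e^{\Phi(s)}\hat F_{c+Ns}(k)$. It therefore suffices to show that every locally uniform subsequential limit $H$ of $(H_j)$ is zero.

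Let $h$ be smooth and supported so near $0$ that $\Theta(s,s')=h(\frac{s+s'}2)\psi(s'-s)$ has compact support in $(-1,1)^2$. By (2.2),
$$\frac1N\sum_{x\in\mathbb Z+\iota/2}(hH_j)\Big(\frac{x-c}N\Big)=\frac1N\sum_{k-n\equiv\iota\ (2)}\Theta(s_n,s_k)\,e^{(\Phi(s_n)+\Phi(s_k))/2}\langle T_fe_n,e_k\rangle e^{i(k-n)\theta_j}.$$
The left side is a Riemann sum and tends to $\int hH$.

On the right, the parity restriction is removed by combining the unrestricted sums at $\theta_j$ and $\theta_j+\pi$. Expanding $\Theta$ in a Fourier series writes it as an absolutely convergent combination of the products $\rho(s)\rho(s')e^{i\pi(ms+m's')}$, with a fixed cutoff $\rho\in C_c^\infty(-1,1)$. Each product contributes a uniformly bounded term, which tends to zero by Lemma 5.

Thus $\int hH=0$ for all such $h$. So $H$ vanishes on a real interval, and hence identically. ∎

**Proof of Theorem 3.** By Lemma 13 and Proposition 4(3), it suffices to treat $p=2$. Necessity is contained in Proposition 12. So let $\omega\in\mathcal S_1$, $\|f\|_\infty\le1$ and $\widetilde{T_f}(z)\to0$.

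Fix $\varepsilon>0$. Define $0=y_0<y_1<\cdots$ by $\Delta(y_j,y_{j+1})=\varepsilon$; then $y_j\to\infty$. Let $m_j=(y_j+y_{j+1})/2$, and let $\Pi_j$ be the projection onto the span of the $e_n$ with $y_j\le n<y_{j+1}$. For those $n$ put $Ve_n=u_{m_j}(t)e^{in\theta}$. This defines an isometry $V:A^2_\omega\to L^2_\omega$ with $\|Vv-v\|\le\sqrt\varepsilon\|v\|$. Therefore $T'=V^*fV$ satisfies $\|T'-T_f\|\le2\sqrt\varepsilon$, and it suffices to prove that $T'$ is compact.

For $r\ge0$, (2.1) gives
$$\Pi_{j+r}T'\Pi_j=e^{-\Delta(m_j,m_{j+r})/2}\,\Pi_{j+r}L(F_{x^*})\Pi_j,\qquad x^*=\frac{m_j+m_{j+r}}2 .\tag{5.1}$$
By superadditivity its norm is at most $e^{-(r-1)\varepsilon/2}$. The blocks with $r<0$ are handled by passing to $\bar f$. So we need only show that (5.1) tends to zero in norm as $j\to\infty$, for each fixed $r$.

Suppose instead that its norm is bounded below along a subsequence. Then $\Delta(m_j,m_{j+r})$ is bounded along it. Put $a=y_j$ and $b=y_{j+r+1}$. Since $4x^*=a+b+y_{j+1}+y_{j+r}$, Jensen's inequality gives
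$$\Delta(a,b)-2\Delta(m_j,m_{j+r})-2\varepsilon=4\phi(x^*)-2\phi\Big(\frac{a+b}2\Big)-\phi(y_{j+1})-\phi(y_{j+r})\le0 .$$
So $\Delta(a,b)$ is bounded. As $\omega\in\mathcal S_1$, the intervals $[a,b]$ lie in admissible intervals $I_j$ of length $2N_j=(1+\eta)(b-a)$, for a fixed $\eta>0$.

The point $x^*$ lies in the middle half of $[a,b]$. Hence $|x^*-c_j|\le s_0N_j$ for a fixed $s_0<1$. The block (5.1) involves only the coefficients $\hat F_{x^*}(k)$ with $|k|\le2N_j/(1+\eta)$.

Choose $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-\frac2{1+\eta},\frac2{1+\eta}]$. In (5.1) we may then replace $F_{x^*}$ by $\sum_k\psi(k/N_j)\hat F_{x^*}(k)e^{ik\theta}$. By Lemma 14 this function tends to zero uniformly, a contradiction. ∎
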